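\documentclass{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb C}
\def\pf#1{\medskip\noindent{\bf #1.}\ }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{{\bf The inverse problem at one energy level\\
for fourth-order operators on graphs with loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Krichever and Novikov~\cite{KN} discovered that a self-adjoint fourth-order
operator $L$ on the trivalent tree can be deformed by an $(L,A,B)$-triple,
$\dot L=LA-BL$, which preserves the zero level $L\psi=0$. They also introduced
Laplace transformations of such operators. In~\cite{ChP}, the deformation was
extended to inhomogeneous trees.

In~\cite{Ch}, Chekhov showed that this deformation descends to a trivalent
graph with loops iff two conditions hold on every cycle. His theorem concerns
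one given deformation. It leaves open which operators have the same zero-level
spectral data as $L$, and whether other deformations exist when the conditions
fail.

We solve this inverse problem for finite graphs with valences at least three.
The spectral data determine $L$ up to a gauge transformation and one Laplace
transformation. Modulo gauge, the isospectral set is one point, two points, or
a single Krichever--Novikov trajectory, which we find in rational functions.
Apart from explicitly described operators, Chekhov's conditions are therefore
necessary and sufficient for a nontrivial deformation of {\it any} form.

For isospectrality at one level on the lattices ${\bf Z}^d$, see~\cite{Liu}.
The group of periods of a graph with loops is free, so we use Bloch solutions
with matrix monodromy, as in hyperbolic band theory~\cite{MR}. Our proof
combines Novikov's symplectic Wronskian~\cite{Nov} with the methods
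of~\cite{DKMV,KV} for recovering a matrix pencil from its ranks or its zeros
(see also~\cite{SV}).

Let $\Gamma=T/\Delta$ be a finite connected graph with all valences at least
three, where $T$ is the covering tree and $\Delta$ is the fundamental group.
Multiple edges and edges with coinciding ends are allowed. We write $d$ for the
distance on $T$ and call $\Delta$-invariant objects {\it periodic}. An operator
\be
(L\psi)_P=\sum_{d(P,Y)=2}b_{P,Y}\psi_Y+\sum_{d(P,X)=1}r_{P,X}\psi_X+\rho_P\psi_P
\label{a.1}
\ee
on $T$ is {\it admissible} if its coefficients are complex and periodic, it
equals its transpose $L^t$, and all $b_{P,Y}\ne0$.

For a representation $\sigma:\Delta\to GL_N(\C)$, let $m_L(\sigma)$ be the
dimension of the space of $\C^N$-valued Bloch solutions,
$$
L\psi=0,\qquad \psi_{\gamma P}=\sigma(\gamma)\psi_P\quad(\gamma\in\Delta).
$$
By the {\it spectral data of the zero level} we mean the function $m_L$ on all
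finite-dimensional representations. It is conserved by every triple with
periodic $A$ and $B$ of finite order, because the triple preserves the rank of
$L$ on the finite-dimensional space of functions with monodromy $\sigma$. It is
also conserved by {\it gauge transformations} $L\to fLf$, where $f$ is a
periodic function without zeros. The zero level is {\it nondegenerate} if
$m_L(\sigma)=0$ for at least one $\sigma$. Taking the trivial $\sigma$, we see
that this holds for $L-\lambda$ with at most finitely many exceptional
$\lambda$.

Following~\cite{KN}, we consider factorizations
\be
L=Q^tQ+u,\qquad (Q\psi)_P=\sum_{d(P,X)=1}q_{P,X}\psi_X+v_P\psi_P .
\label{a.2}
\ee
For distinct neighbors $X,Y$ of $P$, equality (\ref{a.2}) reads
\be
b_{X,Y}=q_{P,X}q_{P,Y},\qquad r_{P,X}=q_{P,X}v_P+q_{X,P}v_X,\qquad
u_P=w_P-v_P^2,
\label{a.3}
\ee
where $w_P=\rho_P-\sum_Xq_{X,P}^2$. We say that $b$ {\it splits} if the first
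of these equations is solvable, which is always so on a trivalent graph. The
$q_{P,X}$ are then unique up to a common sign at each $P$, and we choose them
periodic. If the factorization is periodic and $u$ has no zeros, its
{\it Laplace transform}~\cite{KN} is the admissible operator
\be
\widetilde L=Qu^{-1}Q^t+1 .
\label{a.4}
\ee

\begin{theorem}\label{th1}
Let $L$ and $L'$ be admissible, and let the zero level of $L$ be nondegenerate.
Then $m_{L'}=m_L$ iff $L'$ is gauge equivalent either to $L$ or to the Laplace
transform of a periodic factorization of $L$. If all vertices of $\Gamma$ have
the same valence, nondegeneracy holds for every admissible $L$.
\end{theorem}

Suppose that $b$ splits, and lift a cycle of $\Gamma$ to a path
$X_1,\dots,X_{n+1}$ in $T$. The conditions of~\cite{Ch}, with the indices of
$q$ ordered as in (\ref{a.2}), are
\be
{\rm(a)}\ \ \prod_{k=1}^n\Bigl(-\frac{q_{X_k,X_{k+1}}}{q_{X_{k+1},X_k}}\Bigr)=1,
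\qquad
{\rm(b)}\ \ \sum_{i=1}^nr_{X_i,X_{i+1}}
\prod_{k=1}^{i-1}\Bigl(-\frac{q_{X_{k+1},X_k}}{q_{X_{k+1},X_{k+2}}}\Bigr)=0 .
\label{a.5}
\ee
Let ${\cal I}(L)$ be the set of gauge classes of admissible $L'$ with
$m_{L'}=m_L$.

\begin{theorem}\label{th2}
Let $L$ be admissible with nondegenerate zero level.

{\rm(i)} If $b$ does not split, or if {\rm(a)} or {\rm(b)} fails on some cycle,
then ${\cal I}(L)$ has at most two points. It has one point if $L$ has no
periodic factorization.

{\rm(ii)} In the remaining case, $L$ has a periodic factorization
{\rm(\ref{a.2})}, and there is a periodic function $c$ without zeros such that
the operator $K$ with entries $K_{P,X}=c_Pq_{P,X}$, $d(P,X)=1$, is
skew-symmetric. Put
\be
p_P(t)=c_P^2+2c_Pv_Pt-u_Pt^2,\qquad H=K+\tfrac12\dot p,\qquad
L(t)=H^tp^{-1}H+u .
\label{a.6}
\ee
Then $L(0)=L$ and
\be
\dot L=LA+A^tL,\qquad A=-p^{-1}H .
\label{a.7}
\ee
The set ${\cal I}(L)$ consists of the classes of $L(t)$ for all $t\in\C$ at
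which no $p_P$ vanishes and, if $u$ has no zeros, of the class of
{\rm(\ref{a.4})}, which corresponds to $t=\infty$.

{\rm(iii)} In case {\rm(ii)}, consider the ratios $p_P/p_Y$ with $d(P,Y)=2$ and
the ratios $p_P/p_X$ with $d(P,X)=1$, $w_X\ne0$. If one of them depends on $t$,
then each class is obtained for at most two finite values of $t$. Otherwise
${\cal I}(L)$ is one point.
\end{theorem}

For $L(t)$ we have $q_{P,X}=K_{P,X}/\sqrt{p_P}$, and the off-diagonal entries
of $A$ are $a_{P,X}=-K_{P,X}/p_P$. Thus $a_{P,X}/q_{P,X}$ depends only on $P$,
and $a_{P,X}/a_{X,P}=-q_{P,X}^2/q_{X,P}^2$. These are the relations that define
the deformation in~\cite{Ch}, so (\ref{a.6}) integrates that system.

On a trivalent graph, a generic operator can be recovered without knowing the
multiplicities. Let $Q_0$ be the operator $Q$ with $v=0$.

\begin{theorem}\label{th3}
Let $\Gamma$ be trivalent and let $L$, $L'$ be admissible. Suppose that $w$ has
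no zeros, $r\not\equiv0$, and $L$ is not of the form $(Q_0^t+\mu)(Q_0+v)$ with
periodic functions $\mu$, $v$. If $L$ and $L'$ have nonzero Bloch solutions for
the same representations $\sigma$, then $m_{L'}=m_L$.
\end{theorem}

These assumptions are generic: on a graph with $k$ vertices and for fixed $b$,
the pair $(r,\rho)$ has $5k/2$ parameters, whereas $(\mu,v)$ has $2k$.

The proofs use two lemmas.

\begin{lemma}\label{l1}
Solutions of $L\psi=0$ on $T$ for an admissible $L$ take arbitrary values on
any ball of radius one. Two admissible operators with the same solutions on $T$
are gauge equivalent.
\end{lemma}

\pf{Proof}
Fix $P$ and $k\ge1$. A vertex at distance $k+2$ from $P$ enters exactly one of
the equations at distance at most $k$. Each equation at distance $k$ contains
such a vertex with a nonzero coefficient. By induction, any function on the
ball of radius two about $P$ with $(L\psi)_P=0$ extends to a solution. This
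proves the first claim. It also shows that operators with the same solutions
have proportional rows, $L'=gL$, with $g$ periodic and without zeros. By
symmetry, $g_P=g_Y$ whenever the $(P,Y)$ entry of $L$ is nonzero. Choosing one
square root of each value of $g$, we obtain $L'=g^{1/2}Lg^{1/2}$.
\qed

The next lemma is a variant of the theorem of~\cite{DKMV} on the left-right
equivalence of pencils. There the test matrices are arbitrary, whereas a
monodromy supplies only invertible ones. As in~\cite{DKMV}, we use Auslander's
theorem~\cite[Proposition~1.5]{Aus}: finite-dimensional modules $M$, $M'$ over a
finite-dimensional algebra are isomorphic if
$\dim{\rm Hom}(X,M)=\dim{\rm Hom}(X,M')$ for all finite-dimensional modules $X$.

\begin{lemma}\label{l2}
Let $\phi_e:\Lambda\to V$ be a finite family of linear maps such that
$\dim\Lambda=\dim V<\infty$ and, for every $e$,
\be
\bigcap_{f\ne e}\ker\phi_f=0,\qquad \sum_{f\ne e}{\rm im}\,\phi_f=V .
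\label{a.8}
\ee
Let $\phi'_e:\Lambda'\to V'$ be another such family. For a tuple $Z=(Z_e)$ of
square matrices of equal size, put $D(Z)=\sum\phi_e\otimes Z_e$ and
$D'(Z)=\sum\phi'_e\otimes Z_e$. Suppose that $\dim\ker D(Z)=\dim\ker D'(Z)$
whenever all $Z_e$ are invertible, and that both sides vanish for one such
tuple $Z^0$. Then there are isomorphisms $g:\Lambda\to\Lambda'$ and
$h:V\to V'$ with $h\phi_e=\phi'_eg$ for all $e$.
\end{lemma}

\pf{Proof}
Let $N$ be the size of $Z^0$, and put $D_0=D(Z^0)$, $D'_0=D'(Z^0)$. Let a tuple
$Y$ of arbitrary $N\times N$ matrices act on the spaces
$$
W=\Lambda\otimes\C^N,\qquad W'=\Lambda'\otimes\C^N,\qquad S_e=\C^N
$$
by $D_0^{-1}D(Y)$, $(D'_0)^{-1}D'(Y)$, and $(Z^0_e)^{-1}Y_e$, respectively. The
resulting operators on $W\oplus W'\oplus\bigoplus S_e$ form a linear space
$\cal Y$ containing $1$. Let $\cal A$ be the algebra generated by $\cal Y$.

The $\cal A$-modules $S_e$ are simple. A tuple with $Y_f=1$ for one $f\ne e$
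and all other entries zero acts on $S_e$ by zero and on $W$ by
$D_0^{-1}(\phi_f\otimes1)$. By (\ref{a.8}), no $S_e$ is therefore a submodule
or a quotient of $W$. The same holds for $W'$. We claim that

\smallskip\noindent
$(*)$ {\it a square matrix $\Theta$ over $\cal A$ that is invertible on every
$S_e$ has kernels of equal dimension on $W$ and on $W'$.}

\smallskip\noindent
Here a $k\times k$ matrix acts on the $k$th power of a module. Replacing
$\Theta_0+\Theta_1\Theta_2$ by
$\bigl(\begin{smallmatrix}\Theta_0&\Theta_1\\-\Theta_2&1\end{smallmatrix}\bigr)$
does not change the dimension of the kernel on any module (Higman's
linearization). Repeating this step, we may assume that the entries of $\Theta$
lie in $\cal Y$. They then assemble into a tuple $Z$ of block matrices, and the
kernels of $\Theta$ on $W$, $W'$, $S_e$ are those of $D(Z)$, $D'(Z)$, $Z_e$.
This proves $(*)$.

Lifting a central idempotent of ${\cal A}/{\rm rad}\,{\cal A}$, we find an
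idempotent $\varepsilon\in{\cal A}$ that acts by zero on the $S_e$ and by the
identity on all other simple modules. For a square matrix $\Theta$ over
$\varepsilon{\cal A}\varepsilon$, apply $(*)$ to $\Theta+(1-\varepsilon)I$. We
find that $\Theta$ has kernels of equal dimension on $\varepsilon W$ and
$\varepsilon W'$. The case $\Theta=0$ gives
$\dim\varepsilon W=\dim\varepsilon W'$, so padding with zeros extends the
conclusion to rectangular $\Theta$. For a finite-dimensional
$\varepsilon{\cal A}\varepsilon$-module $X$, the space ${\rm Hom}(X,\cdot)$ is
the kernel of a presentation matrix of $X$. Auslander's theorem thus gives an
isomorphism $j_0:\varepsilon W\to\varepsilon W'$ of
$\varepsilon{\cal A}\varepsilon$-modules.

A module annihilated by $\varepsilon$ has only the $S_e$ as composition
factors. Hence $W$ and $W'$ have no nonzero submodules or quotients annihilated
by $\varepsilon$. This means that $W={\cal A}\varepsilon W$ and that
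$\varepsilon{\cal A}\xi=0$ implies $\xi=0$ for $\xi\in W$, and likewise for
$W'$. For $a,a_i\in{\cal A}$ and $\xi_i\in\varepsilon W$ we have
$\varepsilon a\sum a_ij_0\xi_i=j_0(\varepsilon a\sum a_i\xi_i)$. Therefore
$j(\sum a_i\xi_i)=\sum a_ij_0\xi_i$ is a well-defined isomorphism $j:W\to W'$
of $\cal A$-modules.

Put $j_1=D'_0jD_0^{-1}$. Then $j_1(\phi_e\otimes B)=(\phi'_e\otimes B)j$ for
every $e$ and every $N\times N$ matrix $B$. Consequently all the maps
$\phi'_e\otimes1$ annihilate $(1\otimes B)j-j(1\otimes B)$, which is then zero
by (\ref{a.8}). Hence $j=g\otimes1$. Since the images of the $\phi_e$ span $V$,
we also have $j_1=h\otimes1$.
\qed

\pf{Proof of Theorem~\ref{th1}}
The maps $\psi\mapsto Q\psi$ and $\tilde\psi\mapsto-u^{-1}Q^t\tilde\psi$ are
mutually inverse on the solutions of $L$ and $\widetilde L$, and they commute
with $\Delta$. Thus $m_{\widetilde L}=m_L$, which proves sufficiency. We prove
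necessity in three steps and then turn to nondegeneracy.

{\it Step 1: Cauchy data on edges.} For an oriented edge $e=(P,X)$, write
$\bar e=(X,P)$ and $r_e=r_{P,X}$. For another edge $f=(P,Y)$, write
$b_{ef}=b_{X,Y}$. A function $\psi$ determines four numbers
$$
x_e=\psi_P,\qquad y_e=\psi_X,\qquad \varphi_e=\sum_{f\ne e}b_{ef}y_f,\qquad
z_e=\varphi_{\bar e},
$$
where $f$ runs over the edges leaving $P$. We regard them as coordinates on a
space $V_e=V_{\bar e}\cong\C^4$, with $x_{\bar e}=y_e$. In the direct sum of
the $V_e$ over the edges leaving $P$, define a subspace $\Lambda_P$ by
\be
x_e=x\ \ \hbox{for all }e,\qquad \varphi_e=\sum_{f\ne e}b_{ef}y_f,\qquad
\rho_Px+\sum_e(r_ey_e+z_e)=0 .
\label{a.9}
\ee
Solutions of $L\psi=0$ are the same as collections of vectors in the spaces
$V_e$ that belong to $\Lambda_P$ at every $P$. The space $\Lambda_P$ is a
hyperplane in the variables $x,y_e,z_e$, so its dimension is twice the valence
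of $P$.

Put $\Lambda=\bigoplus\Lambda_P$ and $V=\bigoplus V_e$, the sums being over the
vertices and the unoriented edges of $\Gamma$. Then $\dim\Lambda=\dim V$. For
an oriented edge $e$ of $\Gamma$ leaving $P$, let $\phi_e$ be the composition
$\Lambda\to\Lambda_P\to V_e\subset V$. Both $\phi_e$ and $\phi_{\bar e}$ have
image $V_e$. If a vector of $\Lambda_P$ vanishes in $V_f$ for all $f\ne e$,
then $0=\varphi_f=b_{ef}y_e$, and (\ref{a.9}) shows that the vector is zero.
Thus (\ref{a.8}) holds.

Let all $Z_e$ be invertible. The equation $D(Z)\lambda=0$ says that
$(\phi_e\otimes1)\lambda=(\phi_{\bar e}\otimes\tau_e)\lambda$ on each edge,
where $\tau_e=-Z_e^{-1}Z_{\bar e}=\tau_{\bar e}^{-1}$. Lift $\lambda$ to $T$,
and multiply $\lambda_P$ by the ordered product of the $\tau_e$ along the path
from a base vertex to $P$. This identifies $\ker D(Z)$ with the space of Bloch
solutions for the monodromy $\sigma$ of the connection $\tau$. Here $\sigma$
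depends only on $Z$, and every $\sigma$ occurs.

If $m_L=m_{L'}$, Lemma~\ref{l2} now applies. The map $h$ carries
$V_e={\rm im}\,\phi_e$ onto $V'_e$. The map $g$ carries $\Lambda_P$ onto
$\Lambda'_P$, since $\Lambda_P$ is the common kernel of the $\phi_e$ with $e$
not leaving $P$. We obtain periodic isomorphisms $h_e=h_{\bar e}:V_e\to V'_e$
whose direct sum maps each $\Lambda_P$ onto $\Lambda'_P$.

{\it Step 2: the Wronskian.} The Wronskian of~\cite{Nov} is the symplectic form
$$
\omega_e=x_e\wedge(r_ey_e+z_e)+\varphi_e\wedge y_e=-\omega_{\bar e}
$$
on $V_e$. By (\ref{a.9}) and the symmetry of $b$, the form $\sum_e\omega_e$
vanishes on $\Lambda_P$, so $\Lambda_P$ is Lagrangian.

We make the $h_e$ symplectic by the standard square root argument. Define
$C_e=C_{\bar e}$ by $\omega'_e(h_e\xi,h_e\eta)=\omega_e(C_e\xi,\eta)$. These
operators are invertible and self-adjoint with respect to $\omega_e$. Their
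direct sum preserves $\Lambda_P$, because $\Lambda_P$ is Lagrangian for both
forms. As $\Gamma$ is finite, there is one polynomial $\pi$ with
$\pi(C_e)^2C_e=1$ for all $e$. Replacing $h_e$ by $h_e\pi(C_e)$, we may assume
that $h_e^*\omega'_e=\omega_e$. The $h_e$ still define a bijection
$\psi\mapsto\psi'$ between the solutions of $L$ and $L'$ on $T$.

{\it Step 3: the form of the bijection.} Pull the coordinate $x'_e$ back to
$V_e$:
$$
x'_e=\alpha_ex_e+\kappa_ey_e+\gamma_e\varphi_e+\delta_ez_e .
$$
For two edges $e,f$ leaving $P$, these expressions agree on $\Lambda_P$. Their
difference is a multiple of the last form in (\ref{a.9}), and it does not
contain the variable $z$ of a third edge. So it vanishes identically in the
variables $x,y,z$. It follows that
$$
\delta_e=0,\qquad \alpha_e=\alpha_P,\qquad \kappa_f=\gamma_eb_{ef}\quad(e\ne f).
$$
Since the valence is at least three, the $\kappa_e$ and $\gamma_e$ at $P$ are
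either all zero or all nonzero. In the first case $\psi'_P=\alpha_P\psi_P$ with
$\alpha_P\ne0$. In the second case, the symmetry of $b$ shows that
$\kappa_e\gamma_e=\beta_P^2$ is independent of $e$. We choose $\beta$ periodic
and put $q_{P,X}=\kappa_e/\beta_P$, $v_P=\alpha_P/\beta_P$. Then
$$
b_{X,Y}=q_{P,X}q_{P,Y},\qquad \gamma_e=\beta_P/q_{P,X},\qquad
\psi'_P=\beta_P(Q\psi)_P .
$$

We have $\omega'_e\wedge x'_e\wedge x'_{\bar e}=0$, and hence
$\omega_e\wedge x'_e\wedge x'_{\bar e}=0$. Substituting the expressions for
$x'_e$ and $x'_{\bar e}$ gives
\be
r_e\gamma_e\gamma_{\bar e}=\alpha_X\gamma_e+\alpha_P\gamma_{\bar e} .
\label{a.10}
\ee
If the first case occurs at $P$, then (\ref{a.10}) gives $\gamma_{\bar e}=0$,
so it occurs at all neighbors of $P$ and therefore everywhere. Then $L$ and
$\alpha L'\alpha$ have the same solutions, and Lemma~\ref{l1} applies.

Otherwise the second case occurs everywhere, and (\ref{a.10}) is the second
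equation in (\ref{a.3}). We obtain a periodic factorization $L=Q^tQ+u$ with
$\psi'=\beta Q\psi$. If $u_P=0$, every solution of $L'$ satisfies
$(Q^t\beta^{-1}\psi')_P=0$, contrary to Lemma~\ref{l1}. So $u$ has no zeros,
and $\beta L'\beta$ has the same solutions as $\widetilde L$. Lemma~\ref{l1}
completes the proof of necessity.

{\it Nondegeneracy.} Let all valences be equal, and take a connected bipartite
cover of $\Gamma$ of degree at most two. By K\"onig's theorem, it has two
disjoint perfect matchings. Their union is a system of disjoint cycles through
all vertices. Orient these cycles, and assign the multiplier $\zeta$ to their
edges, $\zeta^{-1}$ to the reversed edges, and $1$ to all other edges. This
defines a character $\chi_\zeta$ of the fundamental group of the cover. The
matrix of $L$ twisted by $\chi_\zeta$ is a Laurent polynomial of degree two in
$\zeta$. Its coefficient of $\zeta^2$ has exactly one nonzero entry in each row
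and column, given by two steps along a cycle. So the matrix is invertible for
large $\zeta$. By Frobenius reciprocity, $m_L(\sigma)=0$ for the representation
$\sigma$ of $\Delta$ induced from $\chi_\zeta$.
\qed

\pf{Proof of Theorem~\ref{th2}}
If $b$ does not split, there is no factorization. Let $b$ split. Changing the
signs of the rows of $Q$ changes (\ref{a.4}) by a gauge transformation, so we
fix $q$. Periodic factorizations then correspond to periodic solutions $v$ of
the second equation in (\ref{a.3}).

On $T$, the homogeneous equation $q_{P,X}c_P+q_{X,P}c_X=0$ has a nonzero
solution $c$, unique up to a factor and without zeros. It is periodic iff (a)
holds on all cycles (cf.~\cite{KN}). If (a) fails, there is thus at most one
periodic $v$. If (a) holds, the equation for $v$ becomes
$$
v_P/c_P-v_X/c_X=r_{P,X}/K_{P,X}.
$$
It has a periodic solution iff the right-hand side sums to zero along every
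cycle. The ratio of two consecutive weights $1/K_{X_k,X_{k+1}}$ is
$-q_{X_{k+1},X_k}/q_{X_{k+1},X_{k+2}}$, so this is condition (b). Now (i)
follows from Theorem~\ref{th1}.

In case (ii), we have $p(0)=c^2$ and $H(0)=cQ$, whence $L(0)=L$. Further,
$\dot H=-u$ and $H+H^t=\dot p$. Therefore
$$
\dot L=-up^{-1}H-H^tp^{-1}u-H^tp^{-1}(H+H^t)p^{-1}H=-Lp^{-1}H-H^tp^{-1}L,
$$
which is (\ref{a.7}). The periodic factorizations of $L(0)$ other than the
chosen one are
$$
\widehat Q=Q+c/t,\qquad \hat u=-p(t)/t^2,\qquad t\in\C\setminus\{0\}.
$$
Using $c\widehat Q=p/t-H^t$ and $p-t\dot p-c^2=ut^2$, we find
\be
-t^{-2}c\bigl(\widehat Q\hat u^{-1}\widehat Q^t+1\bigr)c
=(p/t-H^t)p^{-1}(p/t-H)-c^2/t^2=L(t).
\label{a.11}
\ee
Thus the Laplace transforms of these factorizations are, up to gauge, exactly
the operators $L(t)$ with $t\ne0$. Theorem~\ref{th1} gives (ii).

For (iii), put $\theta=\dot p/(2p)$. Since $\dot p^2/4+up=c^2w$, we have
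\be
L(t)=-Kp^{-1}K+[\theta,K]+c^2w/p .
\label{a.12}
\ee
For this operator, $q_{P,X}^2=K_{P,X}^2/p_P$, and $w_X$ is replaced by
$c_X^2w_X/p_X$. A gauge transformation multiplies both $q_{P,X}^2$ and $w_X$ by
$f_X^2$. Hence the ratios in (iii) are, up to nonzero constants, gauge
invariants of $L(t)$. A nonconstant ratio of polynomials of degree at most two
takes each value at most twice.

Suppose that all the ratios are constant. Then $p_P=c_P^2\pi_i(t)$, where
$i\in\{0,1\}$ is the parity of $P$ in $T$. If $\pi_0=\pi_1$, formula
(\ref{a.12}) gives $L(t)=L/\pi_0(t)$. If $\pi_0\ne\pi_1$, then the parity is
periodic and $w=0$. In this case $\pi_i=\ell_i^2$ with $\ell_i=1+s_it$, and the
difference of the two values of $\theta$ is $(s_0-s_1)/(\ell_0\ell_1)$. So
(\ref{a.12}) gives $L(t)=fLf$ with $f=1/\ell_{1-i}$ on the vertices of parity
$i$. Finally, gauge classes are closed in the set of admissible operators,
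because $f_X^2$ is recovered from $q_{P,X}^2$. By (\ref{a.11}), the point
$t=\infty$, when present, lies in the same class.
\qed

Since gauge classes are closed, a continuous family with constant spectral data
stays in one class whenever ${\cal I}(L)$ is finite. In all other cases it runs
along the curve (\ref{a.6}). No assumption on the form or locality of the
deformation is needed.

\pf{Proof of Theorem~\ref{th3}}
By Theorem~\ref{th1} and the hypothesis, some $\sigma$ has
$m_L(\sigma)=m_{L'}(\sigma)=0$. We can therefore form $\cal A$, $W$, $W'$,
$S_e$ as in Lemma~\ref{l2}. In place of $(*)$, we now know that a matrix
invertible on all $S_e$ is singular on $W$ iff it is singular on $W'$.

It suffices to show that $W$ is simple. Indeed, $W$ is not isomorphic to any
$S_e$, and, as in~\cite{KV}, we can then test an element of $\cal A$ acting by
zero on $W$ and by the identity on all other simple modules. It is singular on
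$W'$, so $W$ is a composition factor of $W'$. The dimensions are equal, whence
$W\cong W'$. The end of the proof of Lemma~\ref{l2} and Step~1 then give
$m_L=m_{L'}$.

Suppose that $W_1$ is a proper nonzero submodule. Let $G\subset\Lambda$ be the
least subspace with $W_1\subset G\otimes\C^N$. The images of $W_1$ under all
maps $1\otimes B$ span $G\otimes\C^N$, so
$(\sum\phi_eG)\otimes\C^N\subset D_0W_1$. Let $G_P$ be the projection of $G$ to
$\Lambda_P$, and put $G_e=\phi_eG+\phi_{\bar e}G$. Then
\be
0\ne\bigoplus G_e\ne V,\qquad \sum_P\dim G_P\ge{\sum}'\dim G_e,
\label{a.13}
\ee
where the prime denotes summation over the unoriented edges of $\Gamma$.

We pass to the variables $\Psi_P=(\psi_P,(Q_0\psi)_P)\in U_P=\C^2$. For
$e=(P,X)$ we have $V_e=U_P\oplus U_X$, and $\Lambda_P$ is given by
$$
M_P\Psi_P+\sum_eJ_e\Psi_X=0,\qquad
M_P=\begin{pmatrix}w_P&0\\0&-1\end{pmatrix},\qquad
J_e=\begin{pmatrix}r_e&q_{X,P}\\q_{P,X}&0\end{pmatrix}.
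$$
All $M_P$ and $J_e$ are invertible. Let $E_P$ be the image of $G_P$ in $U_P$,
and put
$$
G^0_e=G_e\cap U_X,\qquad F_P=\sum_eJ_eG^0_e,\qquad
\nu_e=\dim G_e-\dim G^0_e-\dim G^0_{\bar e}\ge0 .
$$
The kernel of $G_P\to U_P$ lies in the kernel of $\bigoplus_eG^0_e\to F_P$.
Hence $\dim G_P\le\dim E_P+\sum_e\dim G^0_e-\dim F_P$, and (\ref{a.13}) yields
\be
\sum_P(\dim E_P-\dim F_P)\ge{\sum}'\nu_e .
\label{a.14}
\ee
On the other hand, $E_X$ lies in the projection of $G_e$ to $U_X$, so
\be
\dim E_X\le\dim G^0_e+\nu_e\le\dim F_P+\nu_e .
\label{a.15}
\ee
Summing over oriented edges, we bound the left-hand side of (\ref{a.14}) by
$\frac23\sum'\nu_e$. Thus all $\nu_e=0$ and equality holds in (\ref{a.15}).
This means that
$$
G_e=E_P\oplus E_X,\qquad F_P=J_eE_X,\qquad M_PE_P\subset F_P .
$$
In particular $\dim E_P\le\dim E_X$ for all neighbors $P,X$. By (\ref{a.13}),
all the $E_P$ are then lines, and $M_PE_P=F_P$.

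Suppose that some $E_X$ is spanned by $(0,1)$. Then so is $F_X$, while at a
neighbor $P$ both $F_P$ and $E_P$ are spanned by $(1,0)$. The equality
$F_X=J_{\bar e}E_P$ gives $r_e=0$. The equality $F_P=J_fE_Y$ shows that $E_Y$
is spanned by $(0,1)$ for every neighbor $Y$ of $P$. By induction $r\equiv0$,
which is excluded.

Hence each $E_P$ is spanned by a vector $(1,-v_P)$. The line $F_P$ contains
$(r_e-q_{X,P}v_X,\,q_{P,X})$ and $(w_P,v_P)$, so it is spanned by some
$(\mu_P,1)$, and
$$
r_{P,X}=\mu_Pq_{P,X}+q_{X,P}v_X,\qquad w_P=\mu_Pv_P .
$$
These equations say that $L=(Q_0^t+\mu)(Q_0+v)$, which is also excluded.
\qed

\begin{remark}
{\rm
If $L$ is real with $b>0$, as in~\cite{KN,Ch}, then $q$, $v$, $c$ can be chosen
real. The operator $L(t)$ stays real with $b>0$ up to the first real zero of
one of the $p_P$. The verification of (\ref{a.7}) uses neither nondegeneracy
nor the finiteness of $\Gamma$. Formula (\ref{a.6}) therefore also solves the
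system on infinite graphs, in particular on trees, wherever no $p_P(t)$
vanishes. We make no claim about the inverse problem for infinite $\Gamma$ or
for a degenerate level.
}
\end{remark}

\begin{remark}
{\rm
Characters of $\Delta$ do not suffice in Theorem~\ref{th1}. On the graph with
one vertex and two loops $\gamma_1,\gamma_2$, they detect only the sum of the
two independent coefficients attached to the paths $\gamma_1\gamma_2$ and
$\gamma_2\gamma_1$ (cf.~\cite{Ray}). Products must be excluded in
Theorem~\ref{th3}. The operators $Q^tsQ$, where $s$ is a periodic function
without zeros, all have nonzero Bloch solutions for the same $\sigma$. The
ratios $s_P/s_Y$ with $d(P,Y)=2$ are gauge invariants, so on a graph with at
least four vertices these operators form a family of gauge classes of dimension
at least two, whereas ${\cal I}(L)$ is at most a curve.
}
\end{remark}

\end{document}
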